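\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ehalf}{\mathcal{E}^{1/2}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\Large The inverse problem for the Schr\"odinger operator\\[3pt] on a metric graph with cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}\
We find exactly what the boundary Dirichlet-to-Neumann map of a metric graph determines, for arbitrary real square-integrable potentials and for every graph whose resistor networks are recoverable from the boundary. It determines the edge lengths, the vertex couplings and the Dirichlet spectrum of each edge. The potentials that share the map form a product of spheres. This product is a point unless the edges of some cycle have a common Dirichlet eigenvalue at which their spectral asymmetries fail to cancel. The same answer holds for inverse scattering on the square, triangular and hexagonal lattices, where earlier uniqueness theorems required symmetric edge potentials.
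}}

\vspace{3ex}
\noindent{\bf Key words:} quantum graph; inverse spectral problem; inverse scattering; asymmetry function; resistor network

\vspace{2ex}
\noindent{\bf MSC:} 34A55, 34B45, 81Q35, 81U40

\vspace{3ex}
\hrule

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph without loops or multiple edges, and let a nonempty set $B\subset V$ be designated as its boundary. Each edge $e$ is an interval of length $\ell_e$ that carries the equation $-y''+q_e y=\lambda y$, with $q_e$ real and square-integrable. Each vertex $v$ carries a real coupling constant $\alpha_v$. The current at $v$ of a solution $y$ that is continuous on the graph is
\[
  J_vy \;:=\; \alpha_v\,y(v)-\sum_{e\ni v}\partial_e y(v),
\]
where $\partial_e$ is the derivative in the direction from $v$ into $e$. For $\lambda$ outside a discrete set, there is exactly one solution that has prescribed values on $B$ and zero current at all other vertices. This defines the Dirichlet-to-Neumann (DtN) map
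\[
  \Lambda(\lambda):\; y|_B\;\longmapsto\;(J_vy)_{v\in B},
\]
a meromorphic matrix function. The inverse problem asks what $\Lambda$ reveals about the triple $(\ell,q,\alpha)$.

On a tree observed at its leaves, the potential is determined \cite{Belishev,BrownWeikard,Yurko2005,AvdoninKurasov}. For graphs with cycles, the general reconstruction theorems use more than boundary data. Yurko \cite{Yurko2016} adds sequences of signs and the spectra of problems with altered interior conditions, and Kurasov \cite{Kurasov2010,Kurasov2024} varies the magnetic fluxes and imposes non-resonance conditions. Results that use only exterior data have been obtained for lattices. Ando, Isozaki, Korotyaev and Morioka \cite{AIKM} recover a compactly supported potential on the equilateral hexagonal lattice from the scattering matrix. Wu, Yang and Bondarenko \cite{WYB} treat the DtN map of a piece of the square lattice, and Bl{\aa}sten, Exner, Isozaki, Lassas and Lu \cite{BEILL} treat locally perturbed lattices. These three works assume that every $q_e$ is symmetric about the midpoint of its edge, so that it is fixed by its Dirichlet spectrum. To our knowledge, the problem without this assumption has remained open.

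What the Dirichlet spectrum of an edge leaves undetermined was identified by Brown, Schmidt, Shipman and Wood \cite{BSSW}, building on P\"oschel and Trubowitz \cite{PT}. It is the {\em asymmetry function} $a(\lambda)$, introduced for graph operators in \cite{Shipman}, which is half the difference between the cosine-type solutions started at the two ends. Their key observation is that $a$ lies in a Paley--Wiener space for which the Dirichlet eigenvalues are a complete interpolating sequence. Hence $a$ can be prescribed freely, and identities between such functions can be checked one eigenvalue at a time. We use this to split the inverse problem on a graph into independent finite-dimensional problems, one for each Dirichlet eigenvalue of an edge.

A simple example shows that cycles do cause trouble. Put one non-symmetric potential on all edges of an equilateral cycle, oriented clockwise, and then reverse it on every edge. Each vertex of the cycle still meets one head and one tail, and $\Lambda$ does not change. Twofold ambiguities of this kind are familiar from Hill's equation and from the graphs with one cycle in \cite{Kurasov2010}.

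This paper describes all of the ambiguity. We assume that $(G,B)$ is {\em recoverable}, meaning that the conductances of a resistor network on $G$ are determined by its response on $B$. This covers all critical circular planar graphs and all finite pieces of the three regular planar lattices. Theorem~\ref{thm:main} in section~\ref{sec:spheres} states that $\Lambda$ determines $\ell$ and $\alpha$, and that the potentials with a given $\Lambda$ form an explicit product of spheres. It yields a necessary and sufficient condition for uniqueness. Symmetric potentials and generic potentials are determined among {\em all} potentials. On the other hand, an arbitrarily small potential on a single edge can belong to an infinite-dimensional family with identical data. Theorem~\ref{thm:scattering} in section~\ref{sec:scattering} carries these results over to scattering on lattices. The combinatorial graph is taken as known throughout.

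\smallskip
We write $u\sim v$ for adjacent vertices, $I=V\setminus B$ for the interior, and a dot for $d/d\lambda$. Two spaces from \cite{BSSW} are needed:
\begin{align*}
  \ell^2_1 &= \Big\{ (x_n)_{n\in\NN}\subset\RR \;\Big|\; \sum n^2x_n^2<\infty\Big\},\\
  \Ehalf &= \Big\{ \phi \text{ entire, order $\le 1/2$, type $\le1$} \;\Big|\; \phi(\RR)\subset\RR,\ \int_0^\infty|\phi(\lambda)|^2\lambda^{1/2}\,d\lambda<\infty\Big\}.
\end{align*}

\section{Basic properties of the vertex matrix}

Parametrize the edge $e=uv$ by the distance $x$ from $u$. Let $c(x,\lambda)$ and $s(x,\lambda)$ be the solutions with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$, and put $c_{uv}(\lambda)=c(\ell_e,\lambda)$ and $s_e(\lambda)=s(\ell_e,\lambda)$. The function $s_e$ is independent of the orientation, and $s'(\ell_e,\lambda)=c_{vu}(\lambda)$. The asymmetry function of the oriented edge is
\[
  a_{uv}\;=\;\tfrac12\,(c_{uv}-c_{vu}).
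\]
It vanishes when $q_e$ is symmetric.

If $y$ solves the equation on every edge and has vertex values $f\in\CC^V$, then its currents are $M(\lambda)f$. Here the {\em vertex matrix} $M$ is the symmetric matrix with entries
\begin{equation}\label{M}
  M_{uu}\;=\;\alpha_u+\sum_{v\sim u}\frac{c_{uv}}{s_{uv}},
  \qquad
  M_{uv}\;=\;-\frac1{s_{uv}}\quad(u\sim v),
\end{equation}
and all other entries zero. The DtN map is its Schur complement,
\begin{equation}\label{schur}
  \Lambda\;=\;M_{BB}-M_{BI}M_{II}^{-1}M_{IB}.
\end{equation}
We use the following standard facts. The first comes from integration by parts, and the others are in \cite[Ch.\,1,\,2]{PT}.

\begin{enumerate}
\item $\Im\langle f,M(\lambda)f\rangle=-\Im\lambda\,\|y\|_{L^2}^2$. In particular, $\Im M_{uu}(\lambda)<0$ for $\Im\lambda>0$.
\item As $k\to+\infty$, $s_e(-k^2)\sim e^{k\ell_e}/(2k)$ and $c_{uv}(-k^2)\sim e^{k\ell_e}/2$. Thus $M_{uu}(-k^2)\sim k\deg u$.
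\item The zeros $\mu_1<\mu_2<\dots$ of $s_e$ are simple and are the Dirichlet eigenvalues of the edge. They determine $\ell_e$, $\int q_e$ and the function $s_e$.
\item The numbers $\dot s_e(\mu_n)$ and $c_{uv}(\mu_n)$ have the sign $(-1)^n$, and $c_{uv}(\mu_n)c_{vu}(\mu_n)=1$. The weight $w_e(\mu_n):=1/|\dot s_e(\mu_n)|$ lies between two positive multiples of $n^2$.
\end{enumerate}

For a Dirichlet eigenvalue $\mu=\mu_n$ of the edge $uv$, define $\tau_{uv}(\mu)=\log|c_{uv}(\mu)|$. By (4),
\begin{equation}\label{tau}
  \tau_{vu}(\mu)=-\tau_{uv}(\mu),\qquad a_{uv}(\mu_n)=(-1)^n\sinh\tau_{uv}(\mu_n).
\end{equation}
Equivalently, $e^{\tau_{uv}(\mu)}=|\psi'(u)/\psi'(v)|$ for the Dirichlet eigenfunction $\psi$. A superscript indicates the potential when necessary.

The results that we take from \cite[Theorems 6, 7, 9]{BSSW} are the following; see also \cite[Ch.\,3,\,4]{PT}. They are stated for an edge of length $1$, and other lengths are reached by scaling.

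\begin{theorem}[\cite{BSSW}]\label{thm:BSSW}
Let $q\in L^2[0,1]$ be real, with Dirichlet eigenvalues $\mu_n$, and let $s(\lambda)=s(1,\lambda)$.
\begin{enumerate}
\item[(i)] The map $\phi\mapsto(\phi(\mu_n))_{n\in\NN}$ is a bounded linear bijection from $\Ehalf$ to $\ell^2_1$, and
\[
  \frac{\phi(\lambda)}{s(\lambda)}\;=\;\sum_{n=1}^\infty\frac{\phi(\mu_n)}{\dot s(\mu_n)(\lambda-\mu_n)}.
\]
\item[(ii)] The asymmetry function maps the set of real $p\in L^2[0,1]$ with Dirichlet eigenvalues $(\mu_n)$ homeomorphically onto $\Ehalf$.
\end{enumerate}
\end{theorem}

By (\ref{tau}), the sequence $(\tau^p_{uv}(\mu_n))_{n\in\NN}$ is therefore a global coordinate on this isospectral set, with range all of $\ell^2_1$. The next proposition expresses equality of vertex matrices in these coordinates. For $\mu\in\RR$, let $G_\mu$ be the subgraph formed by the edges that have $\mu$ as a Dirichlet eigenvalue.

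\begin{proposition}\label{prop:residues}
Two triples $(\ell,q,\alpha)$ and $(\hat\ell,p,\hat\alpha)$ on $G$ have the same vertex matrix if and only if $\hat\ell=\ell$, $\hat\alpha=\alpha$, the potentials $p_e$ and $q_e$ have the same Dirichlet spectrum on every edge, and
\begin{equation}\label{balance}
  \sum_{v:\,uv\in G_\mu} w_{uv}(\mu)\,e^{\tau^p_{uv}(\mu)}\;=\;\sum_{v:\,uv\in G_\mu} w_{uv}(\mu)\,e^{\tau^q_{uv}(\mu)}
\end{equation}
for every $\mu\in\RR$ and every vertex $u$ of $G_\mu$.
\end{proposition}

\begin{proof}
By (3), the off-diagonal entries agree exactly when the Dirichlet spectra agree edge by edge, and then $\hat\ell=\ell$ and $\int p_e=\int q_e$. Assume that this is so. The subgraphs $G_\mu$ and the weights $w_e(\mu)$ are then common to $p$ and $q$.

Consider one edge $uv$, scaled to length $1$. With $\lambda=k^2$, the first iterate of the Volterra equation gives (see \cite[Proposition 1]{BSSW})
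\[
  c^q_{uv}(\lambda)=\cos k+\frac{\sin k}{2k}\int_0^1\! q\,dx+\frac1{2k}\int_0^1\!\sin\big(k(1-2x)\big)q(x)\,dx+O\big(|k|^{-2}e^{|\Im k|}\big).
\]
The first two terms cancel in $\phi=c^p_{uv}-c^q_{uv}$. By Plancherel's theorem, $k\phi(k^2)$ is square-integrable over $\RR$, and so $\phi\in\Ehalf$. Theorem~\ref{thm:BSSW}(i) and (4) now give
\[
  \frac{c^p_{uv}(\lambda)-c^q_{uv}(\lambda)}{s_{uv}(\lambda)}\;=\;\sum_{n=1}^\infty w_{uv}(\mu_n)\,\frac{e^{\tau^p_{uv}(\mu_n)}-e^{\tau^q_{uv}(\mu_n)}}{\lambda-\mu_n}.
\]
Since $\ell^2_1\subset\ell^1$ and $w_{uv}(\mu_n)=O(n^2)$, this series converges absolutely, and it tends to $0$ as $\lambda\to-\infty$ by dominated convergence.

Summing over $v\sim u$ yields
\[
  \hat M_{uu}(\lambda)-M_{uu}(\lambda)\;=\;\hat\alpha_u-\alpha_u+\sum_\mu\frac{\delta_u(\mu)}{\lambda-\mu},
\]
where $\delta_u(\mu)$ is the difference between the two sides of (\ref{balance}). This function vanishes identically if and only if its residues $\delta_u(\mu)$ and its limit $\hat\alpha_u-\alpha_u$ at $-\infty$ are all zero.
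\end{proof}

\section{A uniqueness theorem}

A resistor network on $G$ is a function $\gamma:E\to(0,\infty)$. Its Laplacian is
\[
  (L_\gamma f)(u)=\sum_{v\sim u}\gamma_{uv}\big(f(u)-f(v)\big),
\]
and its response matrix $N_\gamma$ is the Schur complement of $L_\gamma$ onto $B$. We call $(G,B)$ {\em recoverable} if $\gamma\mapsto N_\gamma$ is injective. Curtis and Morrow \cite{CM} proved that rectangular grids are recoverable. A graph drawn in a disk with $B$ on the bounding circle is recoverable exactly when it is critical, that is, when the removal of any edge, by deletion or contraction, destroys one of the systems of disjoint paths that join boundary vertices on two disjoint arcs \cite{CIM,CGV}. Boxes in $\ZZ^d$ provide non-planar examples \cite{DengJin}.

The vertex matrix is not a network Laplacian, since its diagonal entries are additional unknowns. At a fixed energy, these cannot be recovered, because (\ref{schur}) is unchanged when an interior row and the corresponding column of $M$ are multiplied by a number. Theorem~\ref{thm:vertex} shows that the dependence on $\lambda$ removes this freedom.

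We first record the examples needed for scattering. For a finite connected set $\Omega$ of vertices of a lattice, let $G_\Omega$ consist of the edges with at least one end in $\Omega$, and let its boundary be the set of its vertices outside $\Omega$. The following lemma belongs to the theory just cited; we include a short proof based on the special harmonic functions of \cite{CM}.

\begin{lemma}\label{lemma:lattice}
In the square, triangular and hexagonal lattices, every $G_\Omega$ is recoverable.
\end{lemma}

\begin{proof}
Let $N_\gamma=N_{\hat\gamma}$, and extend $\gamma$ and $\hat\gamma$ by $1$ to the whole lattice. If $L_\gamma f=0$ and $L_{\hat\gamma}g=0$ on the lattice, summation by parts over $G_\Omega$ and the symmetry of the response matrix give
\begin{equation}\label{orth}
  \sum_e(\gamma_e-\hat\gamma_e)\,df(e)\,dg(e)\;=\;0,
\end{equation}
where $df(e)$ is the increment of $f$ along $e$.

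Every edge lies on two zigzag paths, which turn alternately as far left and as far right as possible. The midpoints of the edges of such a path lie on a straight line, and the two lines through a given midpoint are distinct. Fix one of these lines and regard it as horizontal, with either side as the upper one. The vertices then fall into rows, numbered so that the line runs between rows $0$ and $1$. No edge skips a row, and the edges between consecutive rows form either a zigzag path or a perfect matching.

Consequently, if $f$ is given on the rows up to $j$, the equations $L_\gamma f=0$ on row $j$ can be solved for $f$ on row $j+1$. In the case of a path, one value is chosen freely and the others follow successively. Start with $f=0$ on the rows $j\le0$ and a nonzero free value on row $1$. The equations on row $0$ then make $f$ nonzero on all of row $1$. We obtain a solution with $df(e)=0$ when the midpoint of $e$ is below the line and $df(e)\ne0$ when it is on the line.

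Suppose that the set of midpoints of the edges with $\gamma_e\neq\hat\gamma_e$ is nonempty. Choose a linear function on the plane that is injective on this finite set and is nonconstant on every zigzag line. Let its maximum on the set occur at the midpoint of $e_0$. The two lines through this point contain rays on which the function increases, and the closed sector spanned by these rays contains no other point of the set. The sector is the intersection of two half-planes. Construct $f$ for $\gamma$ and the first half-plane, and $g$ for $\hat\gamma$ and the second. Then (\ref{orth}) has exactly one nonzero term, the one for $e_0$, which is a contradiction.
\end{proof}

The second lemma is a form of the exponential representation of Herglotz functions \cite{AD}.

\begin{lemma}\label{lemma:herglotz}
Let $f$ and $g$ be meromorphic in $\CC$ and real on $\RR$, with negative imaginary parts in the upper half-plane. If $f/g\geq0$ on $\RR$, apart from poles, then $f/g$ is constant.
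\end{lemma}

\begin{proof}
In the upper half-plane, $\arg f$ and $\arg g$ are harmonic with values in $(-\pi,0)$. At a real point that is not a zero or pole of either function, $f$ and $g$ have the same sign, so both arguments have the same limit. Thus $\arg f-\arg g$ is a bounded harmonic function with boundary value zero off a discrete set, and it vanishes. The analytic function $f/g$ is therefore real-valued, hence constant.
\end{proof}

\begin{theorem}\label{thm:vertex}
Let $(G,B)$ be recoverable. If two triples on $G$ have the same DtN map, then they have the same vertex matrix.
\end{theorem}

\begin{proof}
Mark the quantities of the second triple with a hat. Let $h(\lambda)\in\CC^V$ be defined by
\[
  h=1 \text{ on } B,\qquad Mh=0\text{ on } I.
\]
Its entries are meromorphic in $\CC$ and real on $\RR$.

Let $\lambda$ be large and negative. By (2), $M(\lambda)$ is strictly diagonally dominant, with positive diagonal entries and negative entries on the edges. The Neumann series shows that $M_{II}^{-1}$ has nonnegative entries, so $h\ge0$. If $h$ vanished at an interior vertex, it would vanish at all neighbors of that vertex, and eventually at a point of $B$. Hence $h>0$.

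We make the ground-state transformation. Put $H=\operatorname{diag}(h)$ and
\[
  \gamma_{uv}\;=\;\frac{h_uh_v}{s_{uv}}\;>\;0 .
\]
The matrix $HMH$ has the same off-diagonal entries as $L_\gamma$, and its interior rows sum to zero. It therefore differs from $L_\gamma$ only in the diagonal entries at $B$. Its Schur complement is $\Lambda$, because $h=1$ on $B$. So $N_\gamma$ and $\Lambda$ have the same off-diagonal entries. These entries determine $N_\gamma$, whose rows sum to zero. It follows that $N_\gamma=N_{\hat\gamma}$, and recoverability gives $\gamma=\hat\gamma$.

For $u\in I$ we obtain
\[
  h_u^2\,M_{uu}\;=\;\sum_{v\sim u}\gamma_{uv}\;=\;\hat h_u^2\,\hat M_{uu}.
\]
This holds on a half-line, so $M_{uu}/\hat M_{uu}=(\hat h_u/h_u)^2$ as meromorphic functions on $\CC$. The right side is nonnegative on $\RR$. By (1) and Lemma~\ref{lemma:herglotz}, the quotient is constant, and by (2) the constant is $1$.

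Thus $M_{uu}=\hat M_{uu}$ for $u\in I$, and $h=\hat h$ on the half-line where both are positive. Now $\gamma=\hat\gamma$ implies $s_e=\hat s_e$ for every edge. Only the diagonal entries at $B$ remain, and they agree by (\ref{schur}).
\end{proof}

\section{Classes of potentials with common boundary data}

This section has two goals: (1) to parametrize the potentials that share a DtN map; and (2) to obtain the same parametrization from scattering data on a lattice. For the first, it remains to solve the equations (\ref{balance}), which we do by Perron--Frobenius theory.

\subsection{Parametrization by spheres}\label{sec:spheres}

Let $C$ be a finite connected graph with at least one edge. A {\em form} on $C$ is a real function $\sigma_{uv}=-\sigma_{vu}$ of the oriented edges. It is {\em exact} if $\sigma_{uv}=f_v-f_u$ for some function $f$ on the vertices, or equivalently if its sum around every cycle is zero. The space $H^1(C)$ of forms modulo exact forms has dimension
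\[
  \beta(C)=|E(C)|-|V(C)|+1.
\]
Write $[\sigma]$ for the class of $\sigma$, and fix a Euclidean norm on $H^1(C)$.

\begin{lemma}\label{lemma:sphere}
Let positive edge weights $w_{uv}=w_{vu}$ and a form $\tau$ on $C$ be given. Put $r_u=\sum_{v\sim u}w_{uv}e^{\tau_{uv}}$ and
\[
  X\;=\;\Big\{\sigma \;\Big|\; \sum_{v\sim u}w_{uv}e^{\sigma_{uv}}=r_u\ \text{ for all } u\Big\}.
\]
If $\tau$ is exact, then $X=\{\tau\}$. Otherwise, $\sigma\mapsto[\sigma]/|[\sigma]|$ is a homeomorphism from $X$ onto the unit sphere $S^{\beta(C)-1}$ of $H^1(C)$.
\end{lemma}

\begin{proof}
The set $X$ is compact, since $w_{uv}e^{\sigma_{uv}}\le r_u$ for both orientations of each edge. For any form $\sigma$, let $Q(\sigma)$ be the nonnegative irreducible matrix with entries $w_{uv}e^{\sigma_{uv}}/r_u$ for $u\sim v$ and zero otherwise. Let $\rho(\sigma)$ be its Perron eigenvalue.

Adding $f_v-f_u$ to $\sigma_{uv}$ conjugates $Q(\sigma)$ by $\operatorname{diag}(e^f)$, so $\rho$ is a function on $H^1(C)$. The new matrix has constant row sums precisely when $e^f$ is a positive eigenvector of $Q(\sigma)$. Such a vector exists and is unique up to a factor. Each class therefore contains exactly one form for which the row sums are constant, and these sums equal $\rho$. Since $X$ is defined by the condition that all row sums be $1$, the map $\sigma\mapsto[\sigma]$ is a bijection from $X$ onto $\{\rho=1\}$.

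The function $\rho$ is even, because $Q(-\sigma)$ is conjugate to the transpose of $Q(\sigma)$ by $\operatorname{diag}(r)$. Its logarithm is convex by a theorem of Kingman \cite{Kingman}, and we show that the convexity is strict on $H^1(C)$. Represent two classes by forms $\sigma^0$ and $\sigma^1$ with constant row sums $\rho_0$ and $\rho_1$. Let $\sigma^t=(1-t)\sigma^0+t\sigma^1$ with $0<t<1$. By H\"older's inequality, every row sum of $Q(\sigma^t)$ is at most $\rho_0^{1-t}\rho_1^t$, and hence
\[
  \rho(\sigma^t)\;\le\;\rho_0^{1-t}\rho_1^t.
\]
The Perron eigenvalue of an irreducible matrix equals its largest row sum only if all row sums are equal. Equality above thus forces equality in H\"older's inequality in every row. This means that $\sigma^0_{uv}-\sigma^1_{uv}=\log(\rho_0/\rho_1)$ on every oriented edge, and antisymmetry gives $\sigma^0=\sigma^1$.

Being even and strictly convex, $\log\rho$ increases strictly to infinity along each ray from the origin of $H^1(C)$. Also, $\rho(\tau)=1$. If $[\tau]=0$, then $\{\rho=1\}=\{0\}$. If $[\tau]\ne0$, then $\rho(0)<1$ and each ray meets $\{\rho=1\}$ exactly once. In the latter case the stated map is a continuous bijection from a compact space, and so a homeomorphism.
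\end{proof}

Now fix a triple $(\ell,q,\alpha)$ on $G$. A {\em cluster} is a pair $(\mu,C)$ in which $C$ is a connected component of $G_\mu$. By (\ref{tau}), $\tau^q(\mu)$ is a form on $C$. The cluster is called {\em balanced} if this form is exact. Denote by $\PP(q)$ the set of potentials $p$ for which $(\ell,p,\alpha)$ and $(\ell,q,\alpha)$ have the same vertex matrix, with the $L^2$ topology.

\begin{theorem}\label{thm:class}
On any graph $G$, the map that assigns to $p$ the unit vectors $[\tau^p(\mu)]/|[\tau^p(\mu)]|\in H^1(C)$ is a homeomorphism
\begin{equation}\label{product}
  \PP(q)\;\longrightarrow\prod_{(\mu,C)\ \mathrm{unbalanced}}S^{\beta(C)-1}.
\end{equation}
Here the right side has the product topology, and an empty product is a point.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:BSSW}(ii) and (4), $p\mapsto\tau^p$ maps the set of potentials that are isospectral to $q$ on every edge homeomorphically onto the Hilbert space of families $\sigma=(\sigma_e(\mu))$ with
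\[
  \|\sigma\|^2\;=\;\sum_{(\mu,C)}\;\sum_{e\in C}w_e(\mu)\,\sigma_e(\mu)^2\;<\;\infty.
\]
Let $X_{\mu,C}$ be the set of Lemma~\ref{lemma:sphere} for the weights $w(\mu)$ and the form $\tau^q(\mu)$ on $C$. By Proposition~\ref{prop:residues}, the image of $\PP(q)$ is the intersection of this Hilbert space with $\prod X_{\mu,C}$.

We claim that the whole product lies in the Hilbert space. If $\sigma\in X_{\mu,C}$, adding the defining equations over the vertices of $C$ gives
\[
  \sum_{e\in C}w_e\cosh\sigma_e\;=\;\sum_{e\in C}w_e\cosh\tau^q_e .
\]
The numbers $\tau_e^q(\mu)$ are bounded. Therefore, with a constant $K$ that is independent of the cluster,
\[
  \sum_{e\in C}w_e\sigma_e^2\;\le\;2\sum_{e\in C}w_e(\cosh\sigma_e-1)\;=\;2\sum_{e\in C}w_e(\cosh\tau^q_e-1)\;\le\;K\sum_{e\in C}w_e(\tau^q_e)^2 .
\]
The right side is summable over the clusters, which proves the claim. The same bound makes the tails of the series for $\|\sigma\|^2$ uniformly small on $\prod X_{\mu,C}$, so the norm topology and the product topology agree there. Lemma~\ref{lemma:sphere} identifies the factors.
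\end{proof}

Combining Theorems~\ref{thm:vertex} and~\ref{thm:class} with Proposition~\ref{prop:residues} and (\ref{schur}) proves our principal theorem.

\begin{theorem}\label{thm:main}
Let $(G,B)$ be recoverable. A triple $(\hat\ell,p,\hat\alpha)$ has the same DtN map as $(\ell,q,\alpha)$ if and only if $\hat\ell=\ell$, $\hat\alpha=\alpha$ and $p\in\PP(q)$. The potentials with this DtN map thus form a compact set, homeomorphic to the product (\ref{product}). In particular, the DtN map determines $q$ if and only if
\begin{equation}\label{criterion}
  \tau^q_{v_1v_2}(\mu)+\tau^q_{v_2v_3}(\mu)+\dots+\tau^q_{v_mv_1}(\mu)\;=\;0
\end{equation}
whenever $\mu$ is a Dirichlet eigenvalue of all edges of a cycle $v_1v_2\dots v_m$.
\end{theorem}

The data missing from $\Lambda$ are one unit vector for each unbalanced cluster, and these vectors can be prescribed independently. For a cluster with a single cycle, the vector is a sign. Both alternatives in the theorem occur.

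\begin{proposition}\label{prop:cases}
Let the lengths and couplings on $G$ be fixed.
\begin{enumerate}
\item[(i)] Condition (\ref{criterion}) holds if every $q_e$ is symmetric. It also holds for all $q$ in a dense $G_\delta$ subset of $L^2$.
\item[(ii)] If $G$ has a cycle, there are distinct potentials that have the same DtN map for every choice of $B$.
\item[(iii)] If $G$ has a cycle and all lengths are $1$, there are arbitrarily small potentials $q$, supported on one edge, for which $\PP(q)$ is homeomorphic to $(S^{\beta(G)-1})^\NN$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For a symmetric potential, $a_{uv}=0$ and so $\tau_{uv}=0$. Next, the condition that the $n$th eigenvalue of one edge differ from the $m$th eigenvalue of another is open. It is also dense, as one sees by adding a constant on one of the edges. By Baire's theorem, the edge spectra are pairwise disjoint on a dense $G_\delta$ set, and there (\ref{criterion}) is vacuous.

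(ii) Choose constant potentials that give all edges of a cycle the same first eigenvalue $\mu$. By Theorem~\ref{thm:BSSW}, we may change one of them isospectrally so that its $\tau(\mu)$ is nonzero. The resulting cluster is unbalanced, and Theorem~\ref{thm:class} applies.

(iii) On one edge of a cycle, take the potential with Dirichlet eigenvalues $\pi^2n^2$ and $\tau(\pi^2n^2)=\varepsilon n^{-2}$, where $\varepsilon\neq0$. Put $q=0$ on the other edges. The clusters are the pairs $(\pi^2n^2,G)$, and all are unbalanced. By Theorem~\ref{thm:BSSW}, $q\to0$ as $\varepsilon\to0$.
\end{proof}

\begin{remark}\rm
Non-uniqueness also occurs for potentials that are analytic on each edge. The potential
\[
  -2\,\frac{d^2}{dx^2}\log\Big(1+(e^t-1)\Big(x-\frac{\sin2\pi x}{2\pi}\Big)\Big),\qquad 0\le x\le1,
\]
has Dirichlet eigenvalues $\pi^2n^2$, with $\tau(\pi^2)=t$ and $\tau(\pi^2n^2)=0$ for $n>1$ (cf.\ \cite[Ch.\,5]{PT}). Place it on each edge $uv$ of an equilateral graph, with $t=t_{uv}$ given by a form. Then $M$ depends on the form only through the sums $\sum_{v\sim u}e^{t_{uv}}$.
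\end{remark}

\subsection{Scattering on lattices}\label{sec:scattering}

Consider the square, triangular or hexagonal lattice, with degree $d$ and adjacency operator $A$. In the unperturbed lattice, all couplings are zero, and all edges have length $1$ and carry one symmetric potential, with associated functions $c_0$ and $s_0$. Its vertex matrix is
\[
  M_0(\lambda)\;=\;\frac{\epsilon(\lambda)-A}{s_0(\lambda)},\qquad \epsilon(\lambda)=d\,c_0(\lambda).
\]
Let $\Sigma$ be the set of real $\lambda$ for which $\epsilon(\lambda)$ lies in the interior of the spectrum of $A$. A {\em Bloch wave} at $\lambda\in\Sigma$ is a solution of $A\varphi=\epsilon(\lambda)\varphi$ on which the period translations act by multipliers of modulus $1$.

A {\em local perturbation} changes finitely many lengths, potentials and couplings. Its vertex matrix is $M=M_0+W$, where $W$ is supported in $S\times S$ for a finite set $S$ of vertices. We let $S$ contain all perturbed vertices and both ends of all perturbed edges. For $\Im\lambda>0$, property (1) shows that $\Im M(\lambda)$ is bounded above by a negative constant, since there are only finitely many types of edges. So $R=M^{-1}$ and $R_0=M_0^{-1}$ exist on $\ell^2$, and
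\begin{equation}\label{T}
  R\;=\;R_0-R_0TR_0,\qquad T\;:=\;W-WRW.
\end{equation}
The matrices $R$ and $R_0$ are symmetric. By polarization, their entries are linear combinations of Herglotz functions. Any such combination has finite boundary values almost everywhere on $\RR$, and it vanishes identically if these values vanish on a set of positive measure.

For almost every $\lambda\in\Sigma$, we define the {\em scattering amplitude} between two Bloch waves by the finite sum
\[
  F(\lambda;\varphi',\varphi)\;=\;\big\langle\varphi',\,T(\lambda+i0)\,\varphi\big\rangle .
\]
This is the stationary expression for the kernel of the scattering matrix minus the identity, up to normalizing factors that depend only on the unperturbed lattice.

\begin{theorem}\label{thm:scattering}
Two local perturbations have the same scattering amplitude for a set of energies $\lambda\in\Sigma$ of positive measure if and only if they have the same vertex matrix. In that case their lengths and couplings agree, and on every $G_\Omega$ that contains both perturbations their potentials lie in one class (\ref{product}). A local perturbation is determined by its amplitude, among all local perturbations, if and only if (\ref{criterion}) holds for the cycles of the lattice.
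\end{theorem}

In particular, perturbations with symmetric potentials are determined among all local perturbations, and only the trivial perturbation has zero amplitude. For zero background potential, the single-edge potentials of Proposition~\ref{prop:cases}(iii) are not determined.

The proof passes from the amplitude to the DtN map, as in \cite{IM,AIKM}. It rests on a Rellich-type lemma, which we prove by the division argument of Kuchment and Vainberg \cite{KV}.

\begin{lemma}\label{lemma:rellich}
For each finite set $S$ of vertices there is a finite set $S'\supset S$ with the following property for almost every $\lambda\in\Sigma$. If $f$ is supported in $S$ and is orthogonal to all Bloch waves at $\lambda$, then $R_0(\lambda+i0)f$ is supported in $S'$.
\end{lemma}

\begin{proof}
The Floquet transform turns $f$ into a Laurent polynomial $\tilde f(z_1,z_2)$, with two components in the hexagonal case. It turns $A$ into a matrix $A(z)$ that is Hermitian on the torus $|z_1|=|z_2|=1$. Put
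\[
  p_4=z_1+z_1^{-1}+z_2+z_2^{-1},\qquad p_6=p_4+z_1z_2^{-1}+z_1^{-1}z_2 .
\]
For the three lattices, $P(z):=\det(\epsilon-A(z))$ equals $\epsilon-p_4$, $\epsilon-p_6$ and $\epsilon^2-3-p_6$, respectively.

Regard $z_1(t-p_4)$ and $z_1(t-p_6)$ as quadratics in $z_1$. With $\zeta=z_2+z_2^{-1}$, their discriminants are
\[
  (\zeta-t)^2-4\qquad\text{and}\qquad(\zeta-t)^2-4(\zeta+2).
\]
For all but finitely many $t$, the discriminant has a simple zero in $z_2\ne0$, and the three coefficients of the quadratic have no common zero. Hence $P$ is irreducible for all $\lambda$ outside a countable set. For $\lambda\in\Sigma$ outside a further countable set, $P$ takes both signs on the torus, and so it has infinitely many zeros there.

At each of these zeros, $\tilde f(z)$ is orthogonal to the kernel of $\epsilon-A(z)$ and thus lies in its range. Therefore $\operatorname{adj}(\epsilon-A(z))\,\tilde f(z)=0$ at infinitely many points of the irreducible curve $P=0$. It follows that
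\[
  \operatorname{adj}(\epsilon-A)\,\tilde f\;=\;P\,\tilde g
\]
for a Laurent polynomial $\tilde g$, and then $(\epsilon-A)g=f$. The exponents of each variable in $\tilde g$ lie between the extreme exponents on the left side. So $g$ is supported in a finite set $S'\supset S$ that depends only on $S$.

Finally, $f=M_0(\lambda)g_1$ with $g_1=s_0(\lambda)g$, and
\[
  R_0(\lambda+i\eta)f\;=\;g_1+R_0(\lambda+i\eta)\big(M_0(\lambda)-M_0(\lambda+i\eta)\big)g_1 .
\]
Each entry of the last term is a finite sum, which tends to zero as $\eta\downarrow0$ whenever $s_0(\lambda)\neq0$ and $R_0$ has finite boundary values at $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scattering}]
Equal vertex matrices give equal amplitudes by (\ref{T}). For the converse, choose one set $S$ for both perturbations. Fix an energy at which the amplitudes agree, all boundary values are finite and Lemma~\ref{lemma:rellich} applies. Let $Z=T-\hat T$, with all matrices evaluated at $\lambda+i0$.

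For each Bloch wave $\varphi$, the function $Z\varphi$ is supported in $S$ and is orthogonal to all Bloch waves. Hence $(R_0Z\varphi)(u)=0$ for $u\notin S'$. Complex conjugates of Bloch waves are Bloch waves, so for such $u$ the function $v\mapsto(R_0Z)_{uv}$ also satisfies the hypothesis of the lemma. Since $R_0$ is symmetric, we obtain $(R_0ZR_0)_{uv}=0$ for $u,v\notin S'$. By (\ref{T}),
\[
  R_{uv}\;=\;\hat R_{uv}\qquad(u,v\notin S').
\]
This holds on a set of positive measure, and therefore for all $\Im\lambda>0$.

Take a finite connected set $\Omega\supset S'$, and let $O$ be its complement. For $\Im\lambda>0$, the block $R_{OO}$ is the inverse of
\[
  M_{OO}-M_{O\Omega}M_{\Omega\Omega}^{-1}M_{\Omega O},
\]
and $M_{OO}$ is unperturbed. Thus $M_{O\Omega}M_{\Omega\Omega}^{-1}M_{\Omega O}$ is the same for both perturbations. By (\ref{schur}), they have the same DtN map on $G_\Omega$. Lemma~\ref{lemma:lattice} and Theorem~\ref{thm:vertex} now give $M=\hat M$.

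On any $G_\Omega$ that contains both perturbations, equality of the vertex matrices of the lattice is equivalent to equality of those of $G_\Omega$, since the remaining edges make identical contributions. Proposition~\ref{prop:residues} and Theorem~\ref{thm:class} give the second assertion, and they show that (\ref{criterion}) implies uniqueness. If (\ref{criterion}) fails on some cycle, choose $\Omega$ to contain $S$ and that cycle. Then $\PP(q)$ on $G_\Omega$ has more than one element, and each of them defines a local perturbation with the same amplitude.
\end{proof}

\end{document}
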